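\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[equation]{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The correction term of a typical\\ Seifert homology sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y=\Sigma(a_1,\ldots,a_n)$ be a Seifert fibered integral homology sphere,
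and let $d(Y)$ be its Heegaard Floer correction term. We prove two formulae
for $d(Y)$. The first holds for every $Y$, and expresses $d(Y)$, up to a
logarithmic error, through the partial quotients of the Seifert invariants.
The second determines the size of $d(Y)$ for a typical $Y$: if $n\geq 3$ is
fixed and the multiplicities $a_i\leq X$ are chosen at random, then
$$d(Y)=\frac{3n}{2\pi^2}\log X\,\log\log X+O(\log X)$$
in probability. With the same error, $4d(Y)$ equals the number of vertices of
the negative definite plumbing graph, which is its trivial upper bound.
\end{abstract}

\section{Introduction}

Fix $n\geq 3$ and pairwise coprime integers $a_1,\ldots,a_n\geq 2$, with
product $P$. The Seifert homology sphere $Y=\Sigma(a_1,\ldots,a_n)$ will be
oriented as a singularity link. It bounds a negative definite star-shaped
plumbing, and we write $s(Y)$ for the number of vertices of its graph. The
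correction term $d(Y)$ of Ozsv\'ath and Szab\'o \cite{OS1} is an invariant of
rational homology cobordism, and by \cite{OS2} it satisfies
$$0\leq 4d(Y)\leq s(Y).$$
Both extremes occur: $d$ vanishes on all the spheres $\Sigma(2,3,6m+1)$,
while $4d=s$ whenever the plumbing lattice is even.

For a given $Y$ one can compute $d(Y)$ by the algorithms of
\cite{OS2,Ne,CK}. Explicit values, however, are known only along special
families, see e.g.\ \cite{BN,KS,LT}. Recently Harichurn, Khan, N\'emethi and
Svoboda \cite{HKNS} took up the problem of determining $d$ for all Brieskorn
spheres. They classified the spheres $\Sigma(2,q,r)$ with $d=0$, and showed
that most members of this family have $d>0$. For general multiplicities there
are conditions which forbid $Y$ to bound a homology ball, starting with
\cite{FS}. But none of these results tells how large $d(Y)$ is for a general
$Y$, or where it lies between the two bounds above. As far as we know, even
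the order of magnitude was unknown, and no answer had been conjectured.

The aim of this note is to answer this question. To state the results, let
$0<\rho_i<a_i$ be the inverse of $P/a_i$ modulo $a_i$, and write
$$x_i:=\rho_i/a_i=[0;b_{i,1},\ldots,b_{i,N_i}]$$
as a regular continued fraction of \emph{odd} length. (The last partial
quotient is allowed to be $1$.) The associated remainders are given by
$r_{i,0}=a_i$, $r_{i,1}=\rho_i$ and $r_{i,k-1}=b_{i,k}r_{i,k}+r_{i,k+1}$.
Put $\lambda_{i,k}:=r_{i,k}/a_i$ and $N:=\sum_iN_i$, so that $N=O(\log P)$.
Finally, $\|u\|$ denotes the distance from $u\in\R$ to the nearest
\emph{even} integer.

\vspace{2mm}

\noindent{\bf Theorem A.} \ {\it There are $\eta_0,\eta_{i,k}\in\{0,1\}$,
read off from the Wu class of the plumbing, such that the function
$$D(t):=\sum_{i=1}^n\sum_{k=1}^{N_i}(-1)^{k+1}\,b_{i,k}\,
\|t\lambda_{i,k}-\eta_{i,k}\|^2-\frac{t^2}{P}$$
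satisfies}
$$\Big|\,4d(Y)-\max_{t\in\eta_0+2\Z}D(t)\Big|\leq 5N.$$

\vspace{2mm}

For the main result, let $\cS(X)$ be the set of $n$-tuples of pairwise
coprime integers in $[2,X]$.

\vspace{2mm}

\noindent{\bf Theorem B.} \ {\it For every $n\geq 3$ and $\gamma>0$ there is
a constant $C$ with the following property. If $X$ is large enough, then for
at least $(1-\gamma)|\cS(X)|$ of the tuples in $\cS(X)$ one has
$$0\leq s(Y)-4d(Y)\leq C\log X$$
and}
$$\Big|\,d(Y)-\frac{3n}{2\pi^2}\log X\,\log\log X\Big|\leq C\log X.$$

\vspace{2mm}

Thus $4d(Y)/s(Y)\to1$ in probability. In particular, for any $m$ the tuples
with $d(Y)\leq m$ have density zero, and every class in the rational homology
cobordism group is represented by a set of tuples of density zero. The error
term $\log X$ is also the scale on which sums of partial quotients fluctuate,
cf.\ \cite{BD}. We stress that the result is asymptotic. It does not give the
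exact value of $d(Y)$, and it does not decide which individual spheres bound
homology balls.

Theorem A is proved in (\ref{ss:A}) by minimizing the intersection form along
each leg of the graph, with the central coordinate $t$ held fixed. This
reduction to one variable underlies \cite{Ne} as well. The shape of $D(t)$ is
familiar from the expansions of sums of fractional parts in terms of partial
quotients, which go back to Ostrowski \cite{Os}.

For Theorem B one has to find a single $t$ which nearly maximizes all the
terms of $D(t)$. Each partial quotient occupies a `window' of frequencies,
and terms with disjoint windows can be optimized simultaneously, see
(\ref{cor:windows}). The windows of one leg are always disjoint. The
difficulty is to show that large partial quotients of \emph{different} legs
seldom collide. This holds for independent random real numbers
(\ref{prop:real}). But the fractions $x_i$ are far from independent: their
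sum is $1/P$ modulo $1$, and for $n=3$ only about $X^3$ of the roughly $X^4$
conceivable pairs $(x_1,x_2)$ occur. We therefore cut each leg in the middle.
Its two halves are governed by $x_i$ and by the reversed continued fraction,
each taken only to precision $1/X$. At this precision any two legs are close
enough to independent. This is the counting statement (\ref{prop:spread}).

\section{Notations and preliminary results}

\subsection{The plumbing lattice}\label{ss:lattice}

Set $\omega_i:=a_i-\rho_i$. The plumbing graph of $Y$ has a central vertex
and $n$ legs. The weights on the $i$-th leg are the negatives of the entries
of the Hirzebruch--Jung continued fraction of $a_i/\omega_i$. The central
weight is $-e_0$, where $e_0-\sum_i\omega_i/a_i=1/P$.

We change the sign of the intersection form, and obtain a \emph{positive}
definite unimodular lattice $\Lambda$ of rank $s=s(Y)$, with basis $\{E_v\}$
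indexed by the vertices. A vector $z\in\Lambda$ is characteristic if
$z\cdot E_v\equiv E_v^2$ (mod 2) for all $v$. These vectors form a coset
$w+2\Lambda$, where the \emph{Wu class} $w$ has all its coordinates in
$\{0,1\}$. Put
$$\sigma:=\min\{z^2\,:\,z\in w+2\Lambda\}.$$
Only the central vertex can be bad in the sense of \cite{OS2}. Hence
\cite[Corollary 1.5]{OS2} (or \cite[Theorem 8.3]{Ne}) gives
\begin{equation}\label{eq:OS}
4d(Y)=s-\sigma.
\end{equation}
This is the only fact about Floer homology that we use.

\subsection{Continued fractions and the legs}\label{ss:cf}

In this subsection we look at one leg and drop the index $i$; in particular,
$N$ stands for $N_i$. Thus $x=\rho/a=[0;b_1,\ldots,b_N]$ with $N$ odd,
$r_N=1$ and $r_{N+1}=0$. The denominators of the convergents are defined by
$q_{-1}=0$, $q_0=1$, $q_k=b_kq_{k-1}+q_{k-2}$. They satisfy
$q_{k+2}\geq 2q_k$ and $a=q_kr_k+q_{k-1}r_{k+1}$. Therefore
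\begin{equation}\label{eq:lambda}
\frac{1}{2q_k}\leq\lambda_k\leq\frac1{q_k},\qquad
b_k\lambda_k\leq\lambda_{k-1}\leq1.
\end{equation}
The reversed fraction $x^*:=[0;b_N,\ldots,b_1]=q_{N-1}/a$ has denominators
$q^*_j=r_{N-j}$. As $N$ is odd, $\rho\,q_{N-1}\equiv1$ (mod $a$). Hence, with
the index restored,
\begin{equation}\label{eq:xstar}
x_i^*\equiv\frac{P/a_i}{a_i}\pmod 1,\qquad\mbox{while}\qquad
\sum_ix_i\equiv\frac1P\pmod 1.
\end{equation}

\begin{para}\label{pa:leg}{\bf The shape of a leg.} \
We recall the classical passage between the two kinds of continued fractions,
see e.g.\ \cite{PP}. Define a decreasing sequence $m_0,m_1,\ldots,m_\ell$ as
follows. Start from $m_0=r_0=a$. For $k=1,3,\ldots,N$ in turn, descend from
$r_{k-1}$ to $r_{k+1}$ in $b_k$ steps of size $r_k$. We call these steps
\emph{the $k$-th segment}. Then $\ell=b_1+b_3+\cdots+b_N$, $m_1=\omega$ and
$m_\ell=0$.

For $0<j<\ell$ one has $m_{j-1}+m_{j+1}=e_jm_j$, where $e_j=2$ if $j$ is
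interior to a segment. If $k$ is even and $j$ is the common end of the
segments $k-1$ and $k+1$, then $m_j=r_k$ and $e_j=b_k+2$. We call this $j$
\emph{the $k$-th joint}. It follows that $e_1,\ldots,e_{\ell-1}$ is the
Hirzebruch--Jung expansion of $a/\omega$. So the positions $1,\ldots,\ell-1$
are the vertices of the leg, and position $0$ is the central vertex. Position
$\ell$ is fictitious, and all vectors get the coordinate $0$ there. Summing
over the legs,
\begin{equation}\label{eq:s}
s=1-n+\sum_{i}\sum_{k\ {\rm odd}}b_{i,k}.
\end{equation}
\end{para}

\begin{para}\label{pa:eta}{\bf The parities.} \
Let $w_0,\ldots,w_\ell$ be the coordinates of the Wu class along the leg, and
set $\eta_0:=w_0$. For even $k$ let $\eta_k$ be the coordinate of $w$ at the
$k$-th joint. If $j$ is interior to a segment, then $e_j=2$, so
$w_{j-1}\equiv w_{j+1}$ (mod 2). Hence $w_j-w_{j+1}$ has the same parity for
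all the steps $(j,j+1)$ of one segment. For odd $k$ we define
$\eta_k\equiv1+w_j-w_{j+1}$ (mod 2), using any step of the $k$-th segment.
\end{para}

\subsection{Some facts from number theory}\label{ss:nt}

From now on $X$ is a large integer, $L:=\log X$ and $L_2:=\log\log X$. The
set $\cS(X)$ has positive density \cite{To}, that is, $|\cS(X)|\gg X^n$.

Let $\Omega(v)$ be the number of prime factors of $v$, counted with
multiplicity. By the theorem of Hardy and Ramanujan,
$\Omega(v)\leq1.01L_2$ for all but $o(X)$ integers $v\leq X$. We also use the
standard bound
\begin{equation}\label{eq:Omega}
\sum_{v\leq y}2^{-\Omega(v)}\ll y\,(\log 2y)^{-1/2}\qquad(y\geq1).
\end{equation}
For both facts see \cite{Te}.

Hooley's function $\Delta(v)$ is the largest number of divisors of $v$ in an
interval of the form $(u,eu]$. By \cite{Ho},
$\sum_{v\leq y}\Delta(v)\ll y(\log y)^{4/\pi-1}$. The theorem of Nair and
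Tenenbaum \cite[Theorem 1]{NT}, applied to $\Delta$ and to the linear
polynomial $Am-1$, says that uniformly for $2\leq A\leq y^7$ and large $y$
$$\sum_{y<m\leq2y}\Delta(Am-1)\ll\frac{A}{\varphi(A)}\cdot\frac{y}{\log y}
\sum_{v\leq y}\frac{\Delta(v)}{v}.$$
Since $4/\pi-1<1/3$ and $A/\varphi(A)\ll\log\log y$, in this range
\begin{equation}\label{eq:Delta}
\sum_{y<m\leq2y}\Delta(Am-1)\ll y\,(\log y)^{1/3}.
\end{equation}

Finally, we need the typical size of the sums of partial quotients of one
fraction.

\begin{theorem}\label{th:sums}{\rm\cite{ABH,BD,Va,Hi}}
For any $\gamma>0$ there is a $C$ such that, for large $X$, all but at most
$\gamma X^2$ of the reduced fractions in $(0,1)$ with denominator at most $X$
satisfy
$$\Big|\sum_kb_k-\frac{12}{\pi^2}LL_2\Big|\leq CL\qquad\mbox{and}\qquad
\Big|\sum_k(-1)^{k+1}b_k\Big|\leq CL.$$
\end{theorem}

The first estimate is proved for each fixed denominator in \cite{ABH}, and it
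also follows from the limit law of \cite{BD}. The second follows from Vardi's
limit law for Dedekind sums \cite{Va}, because the alternating sum differs
from twelve times the Dedekind sum by a bounded amount \cite{Hi}. Passing
between the two expansions of a fraction changes each sum by at most $2$.

\section{The proofs of Theorems A and B}

\subsection{Short characteristic vectors}\label{ss:A}

Let $h\in\Lambda\otimes\R$ have central coordinate $1$, and coordinates
$m_j/a$ along each leg. By (\ref{pa:leg}), $h$ is orthogonal to all the
non-central $E_v$, and $h^2=e_0-\sum\omega_i/a_i=1/P$. Take $z\in\Lambda$
with central coordinate $t$, and put $y:=z-th$. Then
\begin{equation}\label{eq:split}
z^2=\frac{t^2}{P}+\sum_{i=1}^nQ_i(y),\qquad
Q_i(y)=\sum_{j=0}^{\ell-1}(y_j-y_{j+1})^2+\sum_{j=1}^{\ell-1}(e_j-2)y_j^2,
\end{equation}
where the last two sums run along the $i$-th leg and $y_0=y_\ell=0$.

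The vector $z$ is characteristic if and only if $t\in\eta_0+2\Z$ and
$y_j\in w_j-tm_j/a+2\Z$ at each position of each leg. For fixed $t$ these
conditions do not couple different legs. Let $\Phi_i(t)$ be the minimum of
$Q_i$ subject to them, and set
$$\delta_{i,k}(t):=\|t\lambda_{i,k}-\eta_{i,k}-k\|\in[0,1],$$
$$T_i(t):=\sum_{k\ {\rm odd}}b_{i,k}\,\delta_{i,k}(2-\delta_{i,k})+
\sum_{k\ {\rm even}}b_{i,k}\,\delta_{i,k}^2.$$

\begin{proposition}\label{prop:leg}
For all $t\in\eta_0+2\Z$,
$$-\tfrac52(N_i-1)\leq\Phi_i(t)-T_i(t)\leq2(N_i+1).$$
\end{proposition}

\begin{proof}
We drop the index $i$ from $b_{i,k}$ and $\delta_{i,k}$. By (\ref{pa:eta}),
at the $k$-th joint $y_j$ ranges over a coset of $2\Z$ whose least absolute
value is $\delta_k$. This joint contributes $b_ky_j^2$ to the second sum in
$Q_i$, and there are no other contributions to that sum.

Along the $k$-th segment all the $b=b_k$ differences $y_j-y_{j+1}$ lie in one
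coset $\pm\delta+2\Z$, where $\delta=\delta_k$. Once the values at the two
ends are fixed, the differences can be chosen freely in this coset, subject
only to having the right sum $U$. By symmetry we may take the sign to be $+$.
For $u\in\delta+2\Z$ we have
\begin{equation}\label{eq:u}
u^2=\delta(2-\delta)+2(\delta-1)u+(u-\delta)(u-\delta+2).
\end{equation}
The last term is non-negative, and it vanishes for $u\in\{\delta,\delta-2\}$.

\emph{The lower bound.} By (\ref{eq:u}) the segment contributes at least
$b\delta(2-\delta)-2|U|$. Here $|U|$ is at most the sum of the $|y_j|$ at its
two ends. Each joint is an end of two segments, and $y_0=y_\ell=0$. At the
$k$-th joint $|y_j|\geq\delta_k$, so
$$b_ky_j^2-4|y_j|\geq b_k\delta_k^2+(y_j^2-\delta_k^2)-4|y_j|
\geq b_k\delta_k^2-5.$$
There are $(N_i-1)/2$ joints, and the lower bound follows.

\emph{The upper bound.} Take $|y_j|=\delta_k$ at the $k$-th joint, for every
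even $k$. Then $|U|\leq2$ on every segment. Write $U=b\delta+2K$. The integer
$K$ lies in $[-1-b/2,1]$, hence $-b\leq K\leq1$. If $K\leq0$, take $|K|$
differences equal to $\delta-2$ and the others equal to $\delta$. By
(\ref{eq:u}) the contribution is at most $b\delta(2-\delta)+4$. If $K=1$,
then $\delta=0$ and $U=2$. Take one difference equal to $2$ and the others
$0$; the same bound holds. There are $(N_i+1)/2$ segments.
\end{proof}

\begin{para}{\bf The proof of Theorem A.} \
For odd $k$ one has $1-\delta_{i,k}=\|t\lambda_{i,k}-\eta_{i,k}\|$. Thus, by
(\ref{eq:s}),
$$\frac{t^2}{P}+\sum_iT_i(t)=s+n-1-D(t).$$
By (\ref{eq:split}), $\sigma$ is the minimum of $t^2/P+\sum_i\Phi_i(t)$ over
$t\in\eta_0+2\Z$. Hence (\ref{eq:OS}) and (\ref{prop:leg}) give
$$1-n-2(N+n)\ \leq\ 4d(Y)-\max_tD(t)\ \leq\ 1-n+\tfrac52(N-n).$$
Since $n\leq N$, both ends have absolute value at most $5N$. \qed
\end{para}

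\begin{para}{\bf Windows.} \
To an index $f=(i,k)$, $1\leq k\leq N_i$, we attach its \emph{window}
$$I_f:=[\lambda_f,\ b_f\lambda_f)\subset(0,1).$$
By (\ref{eq:lambda}), the windows of one leg are pairwise disjoint.
\end{para}

\begin{corollary}\label{cor:windows}
Let $\cG$ be a set of indices with $b_f\geq2$ and with pairwise disjoint
windows. Then
$$\sigma\leq\frac{4\max_ia_i^2}{P}+8N+\sum_{f\notin\cG}b_f.$$
\end{corollary}

\begin{proof}
We use the usual successive approximation for a lacunary sequence of
frequencies. List $\cG$ as $f_1,\ldots,f_M$, so that the numbers
$\nu_j:=\lambda_{f_j}$ increase, and put $\nu_{M+1}:=1$. The hypothesis gives
$\nu_{j+1}\geq b_{f_j}\nu_j\geq2\nu_j$.

Start with $t_0=0$. For $j=1,\ldots,M$ choose a real $t_j$ with
$\delta_{f_j}(t_j)=0$ and $|t_j-t_{j-1}|\leq1/\nu_j$. This is possible since
the zeros of $\delta_{f_j}$ are spaced $2/\nu_j$ apart. Then choose
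$t\in\eta_0+2\Z$ with $|t-t_M|\leq1$. It follows that
$|t-t_j|\leq2/\nu_{j+1}$ for $0\leq j\leq M$. Therefore
$$|t|\leq2\max_ia_i,\qquad
\delta_{f_j}(t)\leq2\nu_j/\nu_{j+1}\leq2/b_{f_j}.$$
So each $f\in\cG$ contributes at most $4$ to $\sum_iT_i(t)$, and any other
index contributes at most $b_f$. Now apply the upper bound of
(\ref{prop:leg}), and use $2(N+n)\leq4N$.
\end{proof}

\subsection{The joint distribution of two legs}\label{ss:spread}

Fix $0<\eps<1$. Let $\cA\subset\cS(X)$ consist of the tuples
$\ba=(a_1,\ldots,a_n)$ with
$$a_i\geq\eps X\quad\mbox{and}\quad\Omega(a_i)\leq1.01L_2\qquad
\mbox{for all }i.$$
Then
\begin{equation}\label{eq:A}
|\cS(X)\setminus\cA|\leq n\eps X^n+o(X^n).
\end{equation}
From now on all the implied constants may depend on $n$ and $\eps$, and $X$
is large in terms of them.

Divide $[0,1)^2$ into $H^2$ half-open square \emph{cells} of side $1/H$,
where $H:=4X$.

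\begin{proposition}\label{prop:spread}
Fix $i\neq j$, and let $\pi:\cA\to[0,1)^2$ be either of the maps
$\ba\mapsto(x_i,x_j)$ and $\ba\mapsto(x_i^*,x_j^*)$. Then
$$\sum_{{\rm cells}\ \square}|\pi^{-1}(\square)|^2\ll X^{2n-2}L^{1/2}.$$
\end{proposition}

An even spread over the cells would give the bound $X^{2n-2}$. What matters
below is that the exponent of $L$ is less than $1$.

\begin{proof}
We may assume $(i,j)=(1,2)$.

\vspace{1mm}
\noindent{\bf Case 1: $n\geq4$.}
Apply the Cauchy--Schwarz inequality over the at most $X^{n-2}$ values of
$(a_1,a_2,a_5,\ldots,a_n)$. It is then enough to show that, with these
entries fixed, only $O(X^2L^{1/2})$ pairs $(a_3,a_4)$, $(a_3',a_4')$ lead to
the same cell.

A cell contains at most one point with denominators $a_1,a_2$. For either
map, this point determines $a_3a_4$ modulo $a_1a_2$. Each residue class
modulo $a_1a_2$ contains $O(1)$ positive integers up to $X^2$. So, by
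Cauchy--Schwarz again, it suffices to count the solutions of
$a_3a_4=a_3'a_4'$.

Here we use the restriction on $\Omega$, as in Erd\H{o}s's work on the
multiplication table \cite{Er}. Every solution has the form
$$a_3=uv,\quad a_3'=uv',\quad a_4=u'v',\quad a_4'=u'v.$$
If $2^p\leq v<2^{p+1}$, then $v'\ll2^p$ and $u,u'\leq X/2^p$. Moreover
$\Omega(uu'vv')\leq2.02L_2$. By (\ref{eq:Omega}) the number of solutions is
at most
$$2^{2.02L_2}\sum2^{-\Omega(uu'vv')}\ll
L^{2.02\log2}\sum_{2^p\leq X}\frac{X^2}{(p+1)\log(2X/2^p)}
\ll X^2L^{2.02\log2-1}L_2.$$
Since $2.02\log2-1<0.41$, this is $O(X^2L^{1/2})$.

\vspace{1mm}
For $n=3$ we apply Cauchy--Schwarz over $c:=a_3$. It is enough to show that
only $O(X^3L^{1/2})$ pairs of triples $(a_1,a_2,c)$, $(a_1',a_2',c)$ lead to
the same cell. We will use repeatedly that a coprime pair $(a_1,a_2)$ is
determined by its ratio, and that distinct ratios differ by at least
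$X^{-2}$.

\vspace{1mm}
\noindent{\bf Case 2: $n=3$ and $\pi=(x_1^*,x_2^*)$.}
Fix $c$, and put $\alpha=a_2/a_1$ and $\alpha'=a_2'/a_1'$. Both lie in
$[\eps,1/\eps]$. By (\ref{eq:xstar}) there are integers $m,m'$ with
$$c(\alpha-\alpha')=m+O(1/X),\qquad
\frac{c(\alpha-\alpha')}{\alpha\alpha'}=m'+O(1/X).$$
If $m=0$, then $|\alpha-\alpha'|\ll X^{-2}$, which leaves $O(X^2)$ pairs.

Otherwise $1\leq|m|\ll X$ and $|m'|\asymp|m|$. For given $m,m'$ we get
$$\alpha-\alpha'=\frac mc+O(X^{-2}),\qquad
\alpha\alpha'=\frac{m}{m'}+O\Big(\frac1{X|m|}\Big).$$
Since $(\alpha+\alpha')^2=(\alpha-\alpha')^2+4\alpha\alpha'$, the number
$\alpha$ is confined to an interval of length $O(1/(X|m|))$. So there are
$O(X/|m|)$ choices for $\alpha$, and then $O(1)$ for $\alpha'$. For each $m$
there are $O(|m|)$ values of $m'$. In total we get $O(X^2)$ pairs for each
$c$, hence $O(X^3)$ altogether.

\vspace{1mm}
\noindent{\bf Case 3: $n=3$ and $\pi=(x_1,x_2)$.}
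Quantities attached to the second triple carry a prime. Write
$$x_1-x_1'=\frac{m_1}{a_1a_1'},\qquad x_2-x_2'=\frac{m_2}{a_2a_2'},$$
where $m_i=\rho_ia_i'-\rho_i'a_i$. Then $|m_1|,|m_2|\leq X/4$. By
(\ref{eq:xstar}), the number
$$(x_1-x_1')+(x_2-x_2')-1/P+1/P'$$
is a multiple of $1/c$. Its absolute value is at most
$1/(2X)+O(X^{-3})<1/c$, so it is zero. Clearing denominators,
\begin{equation}\label{eq:main}
c\,(m_1a_2a_2'+m_2a_1a_1')=a_1'a_2'-a_1a_2.
\end{equation}
In particular $m_1a_2a_2'+m_2a_1a_1'=O(X)$. Hence either $m_1=m_2=0$, or
$m_1m_2<0$ and $|m_1|\asymp|m_2|$. In the first case the two triples
coincide, and this gives $O(X^3)$ pairs. Assume that the second case holds.

From $\rho_2ca_1\equiv1$ (mod $a_2$) we get $cm_2a_1\equiv a_2'$ (mod $a_2$).
Similarly $cm_1a_2\equiv a_1'$ (mod $a_1$). Thus
$$g:=\frac{a_2'-cm_2a_1}{a_2}\qquad\mbox{and}\qquad
g':=\frac{a_1'-cm_1a_2}{a_1}$$
are integers. Multiplying them and using (\ref{eq:main}), we find
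\begin{equation}\label{eq:gg}
gg'=1+c^2m_1m_2.
\end{equation}
Since $|g|\asymp X|m_2|$, for given $c,m_1,m_2$ there are
$O(\Delta(c^2|m_1m_2|-1))$ choices for $g$, and $g$ determines $g'$. Next,
$$\Big|\frac{a_1}{a_2}+\frac{g}{cm_2}\Big|=\frac{a_2'}{a_2\,c\,|m_2|}
\ll\frac1{X|m_2|},$$
which leaves $O(X/|m_2|)$ choices for $(a_1,a_2)$. After that, $a_2'$ and
$a_1'$ are determined by $g$ and $g'$. So the number of pairs is
$$\ll\sum_{\eps X\leq c\leq X}\ \sum_{1\leq M\leq X}\frac XM
\sum_{m\asymp M}\Delta(c^2Mm-1).$$
For $M\leq X^{1/2}$ we use the divisor bound $\Delta\ll X^{1/4}$, and these
terms contribute $O(X^{11/4})$. For $M>X^{1/2}$ the range of $m$ is covered
by $O(1)$ intervals $(y,2y]$ with $y\asymp M$, and $c^2M\leq X^3\leq y^7$. By
(\ref{eq:Delta}) the inner sum is $O(ML^{1/3})$. These terms contribute
$O(X^3L^{1/3})$.
\end{proof}

\subsection{Collisions of partial quotients}\label{ss:coll}

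Set $R:=X^{1/2}/L$ and $\kappa:=\log(2/\eps)$. For a finite or infinite
continued fraction $x=[0;b_1,b_2,\ldots]$ put
$$J_k(x):=[\,\log q_{k-1}(x),\ \log q_k(x)+\kappa\,].$$
For two continued fractions $x,y$ define their \emph{collision sum}
$$W(x,y):=\sum\min\{b_k(x),\,b_l(y)\},$$
where the sum is over all $k,l\geq1$ with $q_k(x)\leq R$, $q_l(y)\leq R$ and
$J_k(x)\cap J_l(y)\neq\emptyset$. For $x_i$ and $x_i^*$ we always use the
expansions fixed in (\ref{ss:cf}).

\begin{proposition}\label{prop:real}
There is a constant $C_0=C_0(\eps)$ such that the set $\cB\subset[0,1]^2$ of
pairs of irrationals with $W(x,y)>C_0L$ has measure $O(L_2^2/L)$.
\end{proposition}

\begin{proof}
Let $x,y$ be independent and uniform in $[0,1]$. With $u=q_{k-2}/q_{k-1}$,
the usual formula for the lengths of the cylinder intervals gives
\begin{equation}\label{eq:cond}
\bP(b_k=b\mid b_1,\ldots,b_{k-1})=\frac{1+u}{(b+u)(b+1+u)}\leq\frac2{b^2}.
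\end{equation}
The inequality $q_{k+2}\geq2q_k$ has three consequences. Only indices
$k,l\leq3L$ occur in $W$. A real number lies in $O(1)$ of the intervals
$J_k(x)$. Finally, $J_k(x)$ has length $O(\log 2b_k(x))$, so it contains
$\log q_{l-1}(y)$ for only $O(\log 2b_k(x))$ values of $l$.

If two intervals meet, one of them contains the left end of the other. Hence
$W(x,y)\leq W'(x,y)+W'(y,x)$, where
$$W'(x,y):=\sum_{l\leq3L}Z_l,\qquad
Z_l:=\sum_{k\in\cK_l}\min\{b_k(x),b_l(y)\},$$
and $\cK_l:=\{k\leq3L:\ \log q_{l-1}(y)\in J_k(x)\}$. By symmetry it is
enough to treat $W'(x,y)$. We write $b_k$ for $b_k(x)$.

Let $\bE_l$ be the expectation conditional on $x$ and on
$b_1(y),\ldots,b_{l-1}(y)$. These data determine $\cK_l$, and
$|\cK_l|=O(1)$. By (\ref{eq:cond}),
$$\bE_lZ_l\ll\sum_{k\in\cK_l}\log2b_k,\qquad
\bE_lZ_l^2\ll\sum_{k\in\cK_l}b_k.$$
Each $k$ belongs to $O(\log2b_k)$ of the sets $\cK_l$. Therefore
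$$\sum_l\bE_lZ_l\ll V:=\sum_{k\leq3L}(\log2b_k)^2.$$
The sum of martingale differences $M:=\sum_l(Z_l-\bE_lZ_l)$ satisfies
$$\bE(M^2\mid x)\ll\sum_{k\leq3L}b_k\log2b_k.$$
Apply Chebyshev's inequality conditionally on $x$, and then (\ref{eq:cond}):
$$\bP(M>L)\ll\sum_{k\leq3L}\bE\min\Big\{1,\frac{b_k\log2b_k}{L^2}\Big\}
\ll L\Big(\frac1{L^2}\sum_{b\leq L^2}\frac{\log2b}{b}+\frac1{L^2}\Big)
\ll\frac{L_2^2}{L}.$$
Again by (\ref{eq:cond}), the terms of $V$ have bounded conditional means and
variances. So Chebyshev's inequality gives $\bP(V>C_1L)\ll1/L$ for an
absolute constant $C_1$. Outside these two events $W'(x,y)\ll L$.
\end{proof}

\begin{corollary}\label{cor:coll}
For all but $o(X^n)$ tuples in $\cA$, and for all $i\neq j$,
$$W(x_i,x_j)\leq C_0L\qquad\mbox{and}\qquad W(x_i^*,x_j^*)\leq C_0L.$$
\end{corollary}

\begin{proof}
Let $\pi$ be one of the maps in (\ref{prop:spread}). Call a cell \emph{bad}
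if it contains a point $\pi(\ba)$ whose collision sum exceeds $C_0L$.

Given such a point, truncate each of its two expansions at the last index
with $q_k\leq R$. The pairs of irrationals whose expansions begin with these
truncations all belong to $\cB$. Up to a null set they fill a closed
rectangle containing $\pi(\ba)$, with sides at least $1/(2R^2)\geq1/H$. Hence
the $3\times3$ block of cells around a bad cell meets $\cB$ in measure at
least $H^{-2}$. By (\ref{prop:real}), the number of bad cells is at most
$9H^2\,{\rm meas}(\cB)\ll X^2L_2^2/L$.

By Cauchy--Schwarz and (\ref{prop:spread}), the number of tuples mapped into
bad cells is
$$\ll\big(X^2L_2^2/L\big)^{1/2}\big(X^{2n-2}L^{1/2}\big)^{1/2}
=X^nL_2\,L^{-1/4}.\qedhere$$
\end{proof}

\subsection{The typical value of the correction term}\label{ss:B}

\begin{para}\label{pa:one}{\bf One leg.} \
A given fraction equals $x_i$ for only $O(X^{n-2})$ tuples in $\cA$. Indeed,
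$x_i$ determines $a_i$ and the class of $P/a_i$ modulo $a_i$. Once $n-2$
further entries are chosen, the last one is determined modulo
$a_i\geq\eps X$.

Call an index $(i,k)$ \emph{inner} if $q_k(x_i)\leq R$, \emph{outer} if
$r_{i,k-1}\leq R$, and \emph{middle} if it is neither.
\end{para}

\begin{lemma}\label{lem:middle}
For all but $o(X^n)$ tuples in $\cA$, the sum of the $b_f$ over the middle
indices is at most $nL$.
\end{lemma}

\begin{proof}
By (\ref{pa:one}) it is enough to show that, for all but $o(X^2)$ fractions
with denominator $a\leq X$, the middle partial quotients add up to at most
$L$.

Fix $b$ and $1\leq Q\leq Q'$. We count the pairs (fraction, index $k$) with
$b_k=b$ and $Q\leq q_{k-1}\leq Q'$. The pair $(q_{k-2},q_{k-1})$ determines
the sequence $b_1,\ldots,b_{k-1}$ up to two possibilities. In the same way
$(r_{k+1},r_k)$ determines $b_{k+1},b_{k+2},\ldots$ up to two possibilities.
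Moreover $0\leq q_{k-2}\leq q_{k-1}$, $0\leq r_{k+1}\leq r_k$ and
$bq_{k-1}r_k\leq a\leq X$. So the count is
\begin{equation}\label{eq:count}
\ll\sum_{Q\leq q\leq Q'}\ \sum_{r\leq X/(bq)}qr
\ll\frac{X^2}{b^2}\log\frac{2Q'}{Q}.
\end{equation}
Taking $Q=1$ and $Q'=X$, we see that only $O(X^2/L)$ fractions have a partial
quotient larger than $L^2$. We discard them.

For a middle index of any other fraction, both $q_{k-1}$ and $r_k$ exceed
$Q:=R/(2L^2)$. Hence $Q\leq q_{k-1}\leq X/Q=4L^6Q$. By (\ref{eq:count}), the
total of the middle partial quotients of all these fractions is
$$\ll X^2L_2\sum_{b\leq L^2}\frac1b\ll X^2L_2^2.$$
So the sum exceeds $L$ for only $O(X^2L_2^2/L)$ of them.
\end{proof}

\begin{theorem}\label{th:sigma}
For all but $o(X^n)$ tuples in $\cA$ one has $\sigma\ll L$.
\end{theorem}

\begin{proof}
Take a tuple which satisfies the conclusions of (\ref{cor:coll}) and
(\ref{lem:middle}). By (\ref{eq:lambda}), for $f=(i,k)$,
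$$I_f\subset\Big[\frac1{2q_k(x_i)},\frac1{q_{k-1}(x_i)}\Big]
\qquad\mbox{and}\qquad
I_f\subset\Big[\frac{r_{i,k}}X,\frac{r_{i,k-1}}{\eps X}\Big].$$
Put $k^*:=N_i+1-k$. Then $b_f=b_{k^*}(x_i^*)$,
$r_{i,k}=q_{k^*-1}(x_i^*)$ and $r_{i,k-1}=q_{k^*}(x_i^*)$. Therefore
$$-\log I_f\subset J_k(x_i)\qquad\mbox{and}\qquad
\log(X\cdot I_f)\subset J_{k^*}(x_i^*).$$
So two inner indices of the legs $i\neq j$ whose windows meet give a term of
$W(x_i,x_j)$. Two such outer indices give a term of $W(x_i^*,x_j^*)$. An
inner window and an outer window never meet, since $R/(\eps X)<1/(2R)$.

Start from the set of all inner and outer indices with $b_f\geq2$. For every
pair of them with intersecting windows, mark a member of the pair with the
smaller partial quotient (either one, in case of a tie). The members of such
a pair lie on different legs. Let $\cG$ be the set of unmarked indices. Their
windows are pairwise disjoint.

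An index outside $\cG$ has $b_f=1$, or is middle, or is marked. Thus
$$\sum_{f\notin\cG}b_f\leq N+nL+
\sum_{i<j}\big(W(x_i,x_j)+W(x_i^*,x_j^*)\big)\ll L.$$
Finally $N\ll L$, and $\max a_i^2/P\ll X^{2-n}$. The claim follows from
(\ref{cor:windows}).
\end{proof}

\begin{para}{\bf The proof of Theorem B.} \
Let $\gamma>0$ be given. Since $|\cS(X)|\gg X^n$, by (\ref{eq:A}) we can fix
$\eps$ so that $|\cS(X)\setminus\cA|\leq\frac\gamma3|\cS(X)|$ for large $X$.
By (\ref{eq:OS}) and (\ref{th:sigma}), all but $o(X^n)$ tuples of $\cA$
satisfy
$$0\leq s-4d(Y)=\sigma\ll L.$$
This is the first assertion.

The sum of the partial quotients of odd index is the average of the two sums
in (\ref{th:sums}). Apply that theorem to each $x_i$, using (\ref{pa:one}).
By (\ref{eq:s}) there is a constant $C'=C'(n,\gamma)$ such that
$$\Big|\,s-\frac{6n}{\pi^2}LL_2\Big|\leq C'L$$
for all but $\frac\gamma3|\cS(X)|$ tuples of $\cA$. The two estimates
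together give the second assertion. \qed
\end{para}

\end{document}
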